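\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,times,a4wide}

\def\eps{\varepsilon}
\def\NP{\mathbf{NP}}
\def\Exp{\mathbb{E}}
\def\OPT{\mathrm{OPT}}
\def\MF{\mathrm{MF}}
\def\Inf{\mathrm{Inf}^{\leq d}}
\def\one{\mathbf{1}}

\title{On the Exact Approximability of Revenue Maximization\\
under Positive Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of revenue maximization in the general marketing model of (Hartline, Mirrokni, Sundararajan, WWW~'08). A seller approaches the members of a social network one at a time, choosing the order and the prices adaptively, and the value of each buyer grows with the set of earlier owners. For submodular revenue functions and monotone hazard rates, the best known approximation ratio has been $e/(4e-2) \approx 0.306$, achieved by Influence-and-Exploit, and the best known hardness bound has been $1/2$. We show that the threshold is exactly
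\[ e/(e^2+1) \approx 0.324 . \]
It is attained by approaching the buyers in a random order and withdrawing a discount along an explicit curve. Doing better is $\NP$-hard under the Unique Games conjecture. Thus, in the worst case, an efficient seller gains nothing from choosing whom to approach first or whom to subsidize.
We also determine the threshold for every degree of complementarity among the buyers, and for every class of distributions defined by a lower bound on the revenue curve. For the latter classes, the threshold exactly doubles on undirected networks with additive revenue.
\end{abstract}

\pagestyle{plain}

\section{Introduction}

Many products become more valuable to a person as more of his friends own them. The seller of such a product has a reason to serve some buyers early and cheaply, and to recover the loss from those who come later. A map of the social network seems to tell him who should come first. The basic algorithmic question is how much of the optimal revenue he can secure by an efficient use of this information.

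\smallskip\noindent{\bf Marketing Strategies for Social Networks.}
Hartline, Mirrokni, and Sundararajan \cite{Hart} formalized this question as follows. The seller has an unlimited supply of a product and makes one offer to each buyer. The value $v_i(S)$ of buyer $i$ is a random non-decreasing function of the set $S$ of current owners. The seller knows its distribution, and may choose the next buyer and the next price after seeing all previous answers. The general results of \cite{Hart} rest on two assumptions: the best revenue $R_i(S)$ obtainable from $i$ alone is submodular in $S$, and each $v_i(S)$ has a monotone hazard rate (MHR).

Hartline et al. proposed Influence-and-Exploit (IE) strategies, which give the product away to some buyers and then offer each of the others, in a random order, the price that is best for that sale alone. They obtained an approximation ratio of $1/4$ under the first assumption and of $e/(4e-2)$ under both. Their reduction from Maximum Acyclic Subgraph, combined with \cite{GMR08}, makes it Unique-Games-hard to exceed $1/2$. Fotakis and Siminelakis \cite{FS} obtained much better ratios for the Uniform Additive Model, where $v_i(S)$ is uniform between $0$ and an additive function of $S$. To our knowledge, the gap for the general model has not moved since 2008.

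\smallskip\noindent{\bf Contribution and Techniques.}
We close this gap. Let each buyer draw a uniform time $t \in [0,1]$, approach the buyers in order of time, and give the buyer at time $t$ a discount that makes him accept with probability at least
\begin{equation}\label{eq:curve}
 q(t) = \begin{cases} 1 & \mbox{if } t \leq 2/(e^2+1), \\
 1/\sqrt{(e^2+1)t-1}\quad & \mbox{otherwise.}\end{cases}
\end{equation}
We prove that this strategy extracts an $e/(e^2+1)$ fraction of the revenue of the best adaptive strategy (Corollary~\ref{cor:mhr}), and that any larger fraction is Unique-Games-hard (Theorem~\ref{th:mhr-hard}). A proof of the Unique Games conjecture has recently been announced \cite{UGT}. Given that result, all our hardness bounds are plain $\NP$-hardness bounds.

The method also applies when either assumption is relaxed. We allow groups of up to $k$ friends to act as complements; submodular revenue functions have degree $k=1$, and every monotone function has some degree. For MHR values, the threshold is
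\[ (k+1)^{k-1}\big/\big(e+ke^{-1/k}\big)^k . \]
We also replace MHR by an arbitrary \emph{floor} $\rho$, which promises that a sale can be made with probability $q$ while keeping a fraction $\rho(q)$ of $R_i(S)$. We give the threshold for every $k$ and $\rho$ in terms of a single integral (Theorems~\ref{th:alg} and~\ref{th:floor-hard}). Two special cases explain earlier results. If we know only that the best price is accepted with probability at least $a$, the threshold for $k=1$ is $1/(4-2a)$, and IE attains it. For the floor of the uniform distribution, the threshold is $6/17$, and it is $12/17 \approx 0.706$ on undirected networks with additive revenue. The last number is the ratio found numerically in \cite{FS} for IE with many pricing classes.

Both sides of the proof lead to the same control problem, that of selling to a perfectly mixed population. A random order makes every network behave at least as well as such a population (Section~\ref{s:alg}). For the converse, we construct networks on which it is hard to tell whether there is a nearly perfect ordering, or whether no adaptive strategy does better than on a mixed population (Section~\ref{s:net}). The second alternative constrains the order and the prices jointly, so it is much stronger than the absence of a large acyclic subgraph. Finally, we need values that reward a perfect ordering fully and yet are as unfavorable as possible in a mixed population (Section~\ref{s:hard}). Monotonicity and MHR force a gradual transition between these two behaviors, and we show that reaching the transition costs the seller more than it pays.

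In our hard instances, the shape of the value distribution changes with $S$. Hence they do not cover the Uniform Additive Model, whose threshold we do not determine here.

\smallskip\noindent{\bf Other Related Work.}
Our strategy is a continuous version of the random pricing classes of \cite[Section~5]{FS}, and the control problem is a limit form of the symmetric setting solved by dynamic programming in \cite{Hart}. Shrinking discounts were also studied by Babaei et al. \cite{BMJS13}. Other work on positive externalities treats a single price \cite{MRS12}, optimal auctions \cite{HIMM11}, and divisible goods \cite{CBO12}. We measure complementarity by the hierarchy of Feige et al. \cite{MPH}.

Our reduction follows the long-code framework of Khot et al. \cite{KKMO07}. Two of its ideas come from the hardness proof for Maximum Acyclic Subgraph by Guruswami, Manokaran, and Raghavendra \cite{GMR08}: edges of many different lengths hide an ordering from any fixed bounded function, and the intervals of an ordering have few influential coordinates in total.

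\section{Model and Preliminaries}\label{s:prelim}

\noindent{\bf The Influence Model.}
There is a set $V$ of $n$ buyers. Buyer $i$ has a random non-decreasing valuation $v_i : 2^{V \setminus \{i\}} \to \mathbb{R}_+$, and the valuations of different buyers are independent. If $S$ is the current set of owners, $i$ accepts a price $p$ iff $v_i(S) \geq p$. His \emph{revenue function} is
$R_i(S) = \max_p\, p \Pr[v_i(S) \geq p]$.
We assume that the maximum is attained, and call a maximizer a \emph{myopic price}. A \emph{marketing strategy} approaches each buyer once, and may be adaptive and randomized. We write $\OPT$ for the optimal expected revenue. By independence and monotonicity,
\begin{equation}\label{eq:ub}
 \OPT \leq \textstyle\sum_{i} R_i(V \setminus \{i\}) .
\end{equation}

\smallskip\noindent{\bf Degree of Complementarity.}
A set function $R$ has \emph{degree} $k$ if for every set $S'$ there are weights $c_J \geq 0$, for $|J| \leq k$, such that $\sum_{J \subseteq S} c_J \leq R(S)$ for all $S$, with equality for $S = S'$. This is the class MPH-$k$ of \cite{MPH}, with a constant term allowed. A non-negative monotone submodular function has degree $1$: take $c_\emptyset = R(\emptyset)$ and the marginal values along any ordering of $S'$. If $R_i$ has degree $k$ and $S$ contains each other buyer independently with probability $x$, the weights for $S' = V \setminus \{i\}$ give
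\begin{equation}\label{eq:sample}
 \Exp[R_i(S)] \geq x^k R_i(V \setminus \{i\}) .
\end{equation}
An instance is \emph{undirected with additive revenue} if $R_i(S) = c_i + \sum_{j \in S} c_{ij}$, where $c_i \geq 0$ and $c_{ij} = c_{ji} \geq 0$.

\smallskip\noindent{\bf Floors and Hazard Rates.}
A \emph{floor} is a continuous, concave, non-increasing function $\rho : [0,1] \to [0,1]$ with $\rho(0) = 1$. Note that $\rho(q) \geq 1-q$. An instance \emph{meets} $\rho$ if for all $i$, $S$, and $q$, some (possibly randomized) price is accepted with probability at least $q$ and yields an expected payment of at least $\rho(q) R_i(S)$. We call this price a \emph{$q$-offer}, and assume that the seller can obtain it from the distribution of $v_i(S)$. We regard $k$ and $\rho$ as fixed, take $\rho$ to be efficiently computable, and ignore the rounding of real numbers.

A value $v$ is \emph{MHR} if $-\ln \Pr[v \geq p]$ is convex in $p \geq 0$. Let $\rho_M(q) = 1$ for $q \leq 1/e$, and $\rho_M(q) = e q \ln(1/q)$ for $q \geq 1/e$.

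\begin{lemma}\label{l:mhr}
Every instance with MHR values meets $\rho_M$. The offers depend only on the myopic price and its acceptance probability.
\end{lemma}

\begin{proof}
It suffices to consider $q = e^{-s}$ with $s \in [0,1]$. Let the myopic price $p^\ast$ be accepted with probability $e^{-s^\ast}$. If $s^\ast \leq s$, we offer $p^\ast$. Otherwise, we offer $p^\ast s/s^\ast$, which by convexity is accepted with probability at least $e^{-s}$. It yields at least a fraction $se^{-s}/(s^\ast e^{-s^\ast}) \geq e s e^{-s}$ of $R_i(S)$.
\qed\end{proof}

\noindent{\bf Unique Games.}
A unique game is a biregular bipartite graph on $A \cup B$ with a permutation $\pi_{ab}$ of $[m]$ on each edge. A labeling $\mathrm{lab} : A \cup B \to [m]$ satisfies the edge $ab$ if $\pi_{ab}(\mathrm{lab}(b)) = \mathrm{lab}(a)$. The Unique Games conjecture \cite{Khot02,KR08} states that for every $\zeta > 0$ there is an $m$ for which it is $\NP$-hard to tell whether some labeling satisfies a $1-\zeta$ fraction of the edges, or none satisfies more than a $\zeta$ fraction. We call a problem \emph{UG-hard} if it is $\NP$-hard under this conjecture.

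For a finite set $\Omega$ with the uniform measure, every $f : \Omega^m \to \mathbb{R}$ has an orthogonal decomposition $f = \sum_{J \subseteq [m]} f_J$, where $f_J$ depends only on the coordinates in $J$ and has mean zero in each of them. Let $\Inf_r(f) = \sum_{J \ni r,\, |J| \leq d} \|f_J\|^2$, so that $\sum_r \Inf_r(f) \leq d \|f\|^2$. The operator $U_\sigma$ averages $f$ over resampling each coordinate with probability $\sigma$; thus $U_\sigma f_J = (1-\sigma)^{|J|} f_J$. We use the following consequence of the Majority is Stablest theorem.

\begin{theorem}[Mossel, O'Donnell, Oleszkiewicz \cite{MOO10}]\label{th:moo}
For every finite $\Omega$ and all $\sigma, \xi \in (0,1)$, there are $d$ and $\tau \in (0,1)$ such that for all $m$, every $f : \Omega^m \to [0,1]$ with $\max_r \Inf_r(f) \leq \tau$ satisfies
$\|U_\sigma f\|^2 \leq (\Exp f)^{1+\sigma/2} + \xi$.
\end{theorem}

Indeed, \cite[Theorem~4.4]{MOO10} bounds $\|U_\sigma f\|^2 - \xi$ by the Gaussian noise stability, at correlation $(1-\sigma)^2$, of a half-line of measure $\Exp f$. By Gaussian hypercontractivity, this is at most $(\Exp f)^{2/(1+(1-\sigma)^2)}$.

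\section{Rising-Price Strategies}\label{s:alg}

A \emph{schedule} is a measurable function $q : [0,1] \to [0,1]$, and we always write $Q(t) = \int_0^t q$. In a perfectly mixed population, $q(t)$ is the acceptance probability at time $t$ and $Q(t)$ is the fraction of owners. The \emph{mean-field value} of a continuous payoff $\psi : [0,1]^2 \to \mathbb{R}_+$ is
\[ \MF(\psi) = \sup_q \int_0^1 \psi(Q(t), q(t))\,dt . \]
For a floor $\rho$ and $z \in [0,1]$, we define
\begin{equation}\label{eq:alpha}
 \gamma(z) = \inf_{0 < q \leq 1} \frac{1-z\rho(q)}{q}, \qquad
 \Gamma_k = \int_0^1 \gamma(y^k)\,dy, \qquad
 \alpha_k(\rho) = \frac{k^k}{(k+1)^{k+1}\,\Gamma_k^{\,k}} .
\end{equation}
As an infimum of affine functions, $\gamma$ is concave and upper semicontinuous, hence continuous on $[0,1]$. It is non-increasing, and $1-z \leq \gamma(z) \leq 1$. The number $\alpha_k(\rho)$ is the maximum of $Y^k - \Gamma_k Y^{k+1}$ over $Y \geq 0$, attained at $X = k/((k+1)\Gamma_k) \leq 1$. By the definition of $\gamma$,
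\begin{equation}\label{eq:key}
 z\rho(q) \leq \mu - q\mu\,\gamma(z/\mu)
 \qquad \mbox{for all } \mu > 0,\ z \in [0,\mu],\ q \in [0,1].
\end{equation}

\begin{lemma}\label{l:control}
The payoff $x^k\rho(q)$ has mean-field value $\alpha_k(\rho)$, attained by a non-increasing schedule. For $k=1$, this schedule also satisfies $\int_0^1 \rho(q(t))\,dt = 2\alpha_1(\rho)$.
\end{lemma}

\begin{proof}
Consider a schedule with $Y = Q(1) > 0$; otherwise its payoff is $0$. We apply (\ref{eq:key}) with $\mu = Y^k$ and use $dQ = q\,dt$ to obtain
\begin{equation}\label{eq:control}
 \int_0^1 Q^k \rho(q)\,dt \leq Y^k - Y^k\!\int_0^Y \gamma(x^k/Y^k)\,dx
 = Y^k - \Gamma_k Y^{k+1} \leq \alpha_k(\rho) .
\end{equation}

For $z < 1$, the infimum defining $\gamma(z)$ is attained at some $\theta(z)$. The function $\theta$ is non-increasing, because $\rho(q)/q$ is strictly decreasing. Wherever $\gamma$ is differentiable, $\gamma' = -\rho(\theta)/\theta$, and so $1/\theta(z) = \gamma(z) - z\gamma'(z)$. Let $t(y) = X\int_0^y du/\theta(u^k)$. Integration by parts gives
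\[ t(1) = X\,\frac{(k+1)\Gamma_k - \gamma(1)}{k} = 1 - \frac{X\gamma(1)}{k} \leq 1 . \]
We set $q(t(y)) = \theta(y^k)$ for $y < 1$, and $q(t) = 0$ for $t \geq t(1)$. Then $Q(t(y)) = Xy$ and $Q(1) = X$. With $\mu = X^k$, inequality (\ref{eq:key}) is tight at all times, and hence so is (\ref{eq:control}). For $k = 1$, we have $\int_0^1 \rho(q)\,dt = -X\int_0^1 \gamma' + X\gamma(1) = X = 2\alpha_1(\rho)$.
\qed\end{proof}

The \emph{rising-price strategy} for $k$ and $\rho$ uses this schedule. It draws independent uniform times $t_i \in [0,1]$, approaches the buyers in order of time, and makes a $q(t_i)$-offer to buyer $i$.

\begin{theorem}\label{th:alg}
On instances of degree $k$ that meet $\rho$, the rising-price strategy extracts at least $\alpha_k(\rho)\,\OPT$. On undirected instances with additive revenue that meet $\rho$, the strategy for $k=1$ extracts at least $2\alpha_1(\rho)\,\OPT$.
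\end{theorem}

\begin{proof}
If buyer $j$ accepts an offer that had acceptance probability $q' \geq q(t_j)$, we \emph{mark} him with probability $q(t_j)/q'$. Given all the times and the history before his offer, $j$ is marked with probability exactly $q(t_j)$. Hence, given $t_i = t$, each $j \neq i$ is marked before time $t$ independently with probability $Q(t)$. Marked buyers are owners and $R_i$ is monotone. So by (\ref{eq:sample}), the expected payment of $i$ is at least
\[ R_i(V \setminus \{i\}) \int_0^1 \rho(q(t))\,Q(t)^k\,dt = \alpha_k(\rho)\,R_i(V \setminus \{i\}) . \]
The first claim follows from (\ref{eq:ub}).

In the undirected case, $i$ pays at least $c_i \int \rho(q) + \sum_{j \neq i} c_{ij} \int \rho(q) Q$. The total is $2\alpha_1(\rho)(\sum_i c_i + \sum_{i<j} c_{ij})$. The sum in parentheses bounds $\OPT$, because each $c_{ij}$ contributes only to the later of $i$ and $j$.
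\qed\end{proof}

\begin{corollary}\label{cor:mhr}
For MHR values and degree $k$, the rising-price strategy has approximation ratio
$\alpha_k(\rho_M) = (k+1)^{k-1}/(e+ke^{-1/k})^k$.
For submodular revenue functions, the ratio is $e/(e^2+1)$ and the schedule is (\ref{eq:curve}).
\end{corollary}

\begin{proof}
For $\rho_M$ we have $\theta(z) = \min\{1, 1/(ez)\}$, and so
\begin{equation}\label{eq:gammaM}
 \gamma(z) = 1 \ \mbox{ for } z \leq 1/e, \qquad \gamma(z) = ez\ln(1/z) \ \mbox{ for } z \geq 1/e .
\end{equation}
Integration gives $\Gamma_k = k(e+ke^{-1/k})/(k+1)^2$. For $k = 1$ and $y \geq 1/e$, we get $t(y) = (1+e^2y^2)/(e^2+1)$, which yields (\ref{eq:curve}).
\qed\end{proof}

If myopic prices are accepted with probability at least $a \in (0,1)$, mixing them with the price $0$ meets the floor $\min\{1, (1-q)/(1-a)\}$. Then $\gamma(z) = \min\{1, (1-z)/a\}$ and $\alpha_1 = 1/(4-2a)$. The schedule takes only the values $1$ and $a$, so it is an IE strategy. The cases $a \to 0$ and $a = 1/e$ give the two ratios of \cite{Hart}. The uniform distribution meets the floor equal to $1$ for $q \leq 1/2$ and to $4q(1-q)$ for $q \geq 1/2$. Here $\gamma(z) = 1$ for $z \leq 1/4$ and $\gamma(z) = 4\sqrt{z}-4z$ for $z \geq 1/4$, so $\Gamma_1 = 17/24$ and $\alpha_1 = 6/17$.

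\section{Social Networks with a Hidden Ordering}\label{s:net}

We now construct the networks used in all our hardness proofs. A \emph{network} is a doubly stochastic matrix $w = (w_{ji})$ indexed by $V$. For $f : V \to \mathbb{R}$, let $x_i(f) = \sum_j w_{ji} f(j)$, and for a set $S$, let $x_i(S) = x_i(\one_S)$. So $x_i(S)$ is the weighted fraction of $i$'s friends who are in $S$.

A \emph{process} chooses, at each step $t = 1, \ldots, n$, a new buyer $i_t$ and a probability $q_t$, as arbitrary randomized functions of the history. Then $i_t$ becomes an owner with probability $q_t$. Let $S_t$ be the set of owners after step $t$. Every marketing strategy defines a process. We call a payoff $\psi(x,q)$ \emph{$C$-admissible} if it is convex, non-decreasing, and $C$-Lipschitz in $x$.

\begin{theorem}\label{th:net}
For every $\delta \in (0,1)$, it is UG-hard to distinguish between the following cases for a given network $w$.
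\begin{description}
\item[{\rm YES:}] There is an ordering of $V$ in which all but $\delta n$ buyers $i$ have $x_i(\{ j : j \mbox{ precedes } i\}) \geq 1-\delta$.
\item[{\rm NO:}] For every process, every $C$, and every $C$-admissible payoff $\psi$,
\[ \frac1n\,\Exp \sum_{t=1}^n \psi\big(x_{i_t}(S_{t-1}), q_t\big) \leq \MF(\psi) + C\delta . \]
The same holds for the transpose of $w$.
\end{description}
\end{theorem}

\begin{proof}
We choose the constants in the following order. Let $\sigma \leq \delta^2/5$ be the inverse of an integer. Choose an integer $T$ with $(2/T)^{\sigma/2} + 2/T \leq \delta/3$, and an integer $L$ with $2T/(\sigma\sqrt{L}) \leq \delta/3$. Let $\Omega = \mathbb{Z}_M$, where $M = 2^L/\sigma$. Take $d$ and $\tau$ from Theorem~\ref{th:moo} with $\xi = 1/T^2$. Let $K = \lceil 32/\tau \rceil$, and choose an integer $N \geq \max\{T, K, 36/\delta^2\}$. We reduce from unique games with
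$\zeta = \min\{\sigma,\ \tau^2/(16dK^2T)\}$.

\smallskip\noindent{\bf Cells.}
A \emph{cell} is a pair $c = (\ell, z) \in \{0, \ldots, L-1\} \times \Omega$. Its two halves are the cyclic intervals $I^0_c = [z, z+2^\ell)$ and $I^1_c = [z+2^\ell, z+2^{\ell+1})$. For $s \in \{0,1\}$ and $f : \Omega \to \mathbb{R}$, let $D_s f(c)$ be the average of $f$ over $I^s_c$. A uniform point of $I^s_c$, for a uniform cell $c$, is uniform in $\Omega$. Hence $D_s$ is an $L^2$-contraction that preserves constants and means. The next lemma says that a fixed function can hardly tell the two halves apart.

\begin{lemma}\label{l:halves}
Every $f : \Omega^m \to [0,1]$ satisfies
$\|(D_0^{\otimes m} - D_1^{\otimes m})\,U_\sigma f\| \leq 2/(\sigma\sqrt{L})$.
\end{lemma}

\begin{proof}
First let $g : \Omega \to \mathbb{R}$, and let $e_\ell$ be the mean square of the averages of $g$ over the intervals of length $2^\ell$. By the parallelogram law, $\Exp_z (D_0 g(\ell,z) - D_1 g(\ell,z))^2 = 4(e_\ell - e_{\ell+1})$. This telescopes over $\ell$, so $D_0 - D_1$ has operator norm at most $2/\sqrt{L}$.

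The function $D_s^{\otimes m} f_J$ depends only on the coordinates in $J$ and has mean zero in each of them. Hence the images of the components $f_J$ are orthogonal. Changing $D_0$ to $D_1$ in one coordinate of $J$ at a time, we see that the image of $f_J$ has norm at most $(2/\sqrt{L})\,|J|(1-\sigma)^{|J|}\,\|f_J\|$. The lemma follows from $|J|(1-\sigma)^{|J|} \leq 1/\sigma$.
\qed\end{proof}

\noindent{\bf The Network.}
There are $N$ buyers of each \emph{type} $(b, \omega) \in B \times \Omega^m$. A \emph{community} is a pair $\beta = (a, c)$, where $a \in A$ and $c = (c_1, \ldots, c_m)$ is a vector of cells. For $s \in \{0,1\}$, we define a distribution $\nu^s_\beta$ on the buyers as follows. Pick a uniform edge $ab$ at $a$. Independently for each $r$, pick $\omega_r$ uniformly from $I^s_{c_r}$, and resample it from $\Omega$ with probability $\sigma$. Return a uniform buyer of type $(b, \omega \circ \pi_{ab})$, where $(\omega \circ \pi)_r = \omega_{\pi(r)}$. For a uniform community, $\Exp_\beta\,\nu^s_\beta(i) = 1/n$. Therefore,
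\[ w_{ji} = n\,\Exp_\beta\big[\nu^0_\beta(j)\,\nu^1_\beta(i)\big] \]
is doubly stochastic, and it can be computed in polynomial time. Since $w_{ji}$ depends only on the types, $w_{ji} \leq 1/N$.

We write $\nu(f) = \sum_i \nu(i) f(i)$. For $f : V \to [0,1]$, let $f^b(\omega)$ be the average of $f$ over the buyers of type $(b,\omega)$, and let $f^a(\omega)$ be the average of $f^b(\omega \circ \pi_{ab})$ over the edges at $a$. Then
\begin{equation}\label{eq:nu}
 \nu^s_{(a,c)}(f) = (D_s^{\otimes m}\,U_\sigma f^a)(c) .
\end{equation}

\smallskip\noindent{\bf The YES Case.}
Given a labeling that satisfies a $1-\sigma$ fraction of the edges, we give the buyers of type $(b,\omega)$ the key $\omega_{\mathrm{lab}(b)} \in \{0, \ldots, M-1\}$, and sort by key. Draw $\beta = (a,c)$, and then $j \sim \nu^0_\beta$ and $i \sim \nu^1_\beta$. The pair $(j,i)$ has probability $w_{ji}/n$. The key of $j$ is smaller than that of $i$, unless one of the two edges is violated, or the coordinate $\mathrm{lab}(a)$ is resampled in one of the two draws, or the cell $c_{\mathrm{lab}(a)}$ wraps around. These events have total probability at most $5\sigma \leq \delta^2$. Markov's inequality gives the claim.

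\smallskip\noindent{\bf The NO Case.}
We first replace the answers of the buyers by their probabilities. Let $h_t : V \to [0,1]$ have value $q_{t'}$ at $i_{t'}$ for $t' \leq t$, and value $0$ elsewhere. For each fixed $i$, the sequence $x_i(S_t) - x_i(h_t)$ is a martingale with final variance at most $\sum_j w_{ji}^2 \leq 1/N$. By Doob's inequality, the expected maximum of its absolute value is at most $2/\sqrt{N} \leq \delta/3$. Each buyer is approached once, so replacing $S_{t-1}$ by $h_{t-1}$ changes the average expected payoff by at most $C\delta/3$.

From now on, we fix an arbitrary realization of $(i_t, q_t)_{t \leq n}$. We have $x_i(h) = \Exp_\beta[n\nu^1_\beta(i)\,\nu^0_\beta(h)]$, which is a convex combination of the numbers $\nu^0_\beta(h)$. As $\psi$ is admissible,
\begin{align}
 \frac1n \sum_t \psi\big(x_{i_t}(h_{t-1}), q_t\big)
 &\leq \Exp_\beta \sum_t \nu^1_\beta(i_t)\,\psi\big(\nu^0_\beta(h_{t-1}), q_t\big) \notag\\
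 &\leq \Exp_\beta \sum_t \nu^1_\beta(i_t)\,\psi\big(\nu^1_\beta(h_{t-1}), q_t\big) + C\Delta , \label{eq:jensen}
\end{align}
where, with $(y)_+ = \max\{y,0\}$,
\[ \Delta = \Exp_\beta \sum_t \nu^1_\beta(i_t) \big(\nu^0_\beta(h_{t-1}) - \nu^1_\beta(h_{t-1})\big)_+ . \]
For a fixed $\beta$, consider the schedule that takes the values $q_1, \ldots, q_n$ on consecutive intervals of lengths $\nu^1_\beta(i_1), \ldots, \nu^1_\beta(i_n)$. On the $t$-th interval, it has $Q \geq \nu^1_\beta(h_{t-1})$. Hence the sum in (\ref{eq:jensen}) is at most $\MF(\psi)$ for every $\beta$. It remains to show that $\Delta \leq 2\delta/3$.

For $a \in A$, the distribution $\nu_a = \Exp_c\,\nu^s_{(a,c)}$ does not depend on $s$, and gives each buyer a mass of at most $1/N \leq 1/T$. So we can greedily split the steps into at most $T$ consecutive \emph{periods}, each of $\nu_a$-mass at most $2/T$. The periods depend on $a$, but not on $c$. Let $t_p$ be the last step of period $p$, and let $f_p$ be the indicator of the buyers approached in it. For $t$ in period $p$, we have $h_{t_p} - f_p \leq h_{t-1} \leq h_{t_p}$. Together with (\ref{eq:nu}) and Lemma~\ref{l:halves}, this gives
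\begin{align}
 \Delta &\leq \Exp_a \sum_p \Exp_c \Big[\, \big|\nu^0_{(a,c)}(h_{t_p}) - \nu^1_{(a,c)}(h_{t_p})\big| + \nu^1_{(a,c)}(f_p)^2 \Big] \notag\\
 &\leq \frac{2T}{\sigma\sqrt{L}} + \Exp_a \sum_p \|U_\sigma f_p^a\|^2 . \label{eq:Delta}
\end{align}
The means $\Exp f_p^a = \nu_a(f_p)$ add up to $1$, so the last sum is always at most $1$. We call $a$ \emph{bad} if $\Inf_r(f_p^a) > \tau$ for some $p$ and $r$. If $a$ is not bad, Theorem~\ref{th:moo} bounds the sum by $(2/T)^{\sigma/2} + 1/T$. We show next that at most a $1/T$ fraction of $A$ is bad. Then (\ref{eq:Delta}) and the choice of $T$ and $L$ give $\Delta \leq 2\delta/3$.

For $b \in B$, let $\Lambda_b$ consist of the labels $r$ such that $\Inf_r(f^b) \geq \tau/2$ for the indicator $f$ of some interval of the ordering $i_1, \ldots, i_n$. We claim that $|\Lambda_b| \leq 8dK^2/\tau$. Split the buyers whose type begins with $b$, in their order of approach, into at most $K$ consecutive groups, each with at most a $2/K$ fraction of them. On these buyers, any interval differs from a union of consecutive groups within at most two groups. The indicator $g$ of this union thus has $\|f^b - g^b\|^2 \leq 4/K \leq \tau/8$. The square root of $\Inf_r$ is a seminorm bounded by $\|\cdot\|$, so $\Inf_r(f^b) \geq \tau/2$ implies $\Inf_r(g^b) \geq \tau/8$. There are at most $K^2$ non-empty unions, and each has at most $8d/\tau$ such labels. This proves the claim.

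We label each bad $a$ by a label $r$ that makes it bad, each $b$ with $\Lambda_b \neq \emptyset$ by a uniform member of $\Lambda_b$, and the other vertices arbitrarily. By the convexity of $\Inf_r$, the average of $\Inf_{\pi_{ab}^{-1}(r)}(f_p^b)$ over the edges at a bad $a$ exceeds $\tau$. Influences are at most $1$, so $\pi_{ab}^{-1}(r) \in \Lambda_b$ for at least a $\tau/2$ fraction of these edges. The expected fraction of satisfied edges is thus at least $\Pr[a \mbox{ is bad}] \cdot \tau^2/(16dK^2)$. It is also at most $\zeta$, so $\Pr[a \mbox{ is bad}] \leq 1/T$.

Exchanging the superscripts $0$ and $1$ gives the same proof for the transpose of $w$.
\qed\end{proof}

\section{On the Optimality of Rising-Price Strategies}\label{s:hard}

We now put valuations on the networks of Theorem~\ref{th:net}. In the directed instances, the revenue function of buyer $i$ will be
\begin{equation}\label{eq:z}
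 z_i(S) = \min\{1,\ x_i(S)+\delta\}^k \ \leq\ x_i(S)^k + k\delta .
\end{equation}
For $k = 1$, this function is submodular. In general it has degree $k$. Indeed, for any $S'$, the function $z_i(S')\,(x_i(S \cap S')+\delta)^k/(x_i(S')+\delta)^k$ is a polynomial of degree at most $k$ in $\one_S$ with non-negative coefficients. It equals $z_i(S)$ at $S = S'$, and never exceeds it, because $\min\{1,y\}/y$ is non-increasing.

\subsection{Monotone Hazard Rates}

\begin{theorem}\label{th:mhr-hard}
For all $k \geq 1$ and $\eps > 0$, it is UG-hard to distinguish $\OPT \geq (1-\eps)n$ from $\OPT \leq (\alpha_k(\rho_M)+\eps)n$ on instances of degree $k$ with MHR values. In particular, for submodular revenue functions and MHR values, it is UG-hard to approximate the maximum revenue within any constant factor greater than $e/(e^2+1)$.
\end{theorem}

\begin{proof}
We write $\rho = \rho_M$ and $z_0 = 2/e$. Every $z \in (z_0, 1)$ equals $(1+b)e^{-b}$ for a unique $b = b(z) \in (0,1)$, which decreases with $z$. For $s \geq 0$, let
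\[ P(z,s) = \begin{cases}
 \min\{ezs,\ 1+s\} & \mbox{if } 0 < z \leq z_0, \\
 \min\{(1+1/b)s,\ 1+s\}\quad & \mbox{if } z_0 < z < 1, \\
 1+s & \mbox{if } z = 1. \end{cases} \]
We set $v_i(S) = P(z_i(S), s_i)$, where the $s_i$ are independent exponential variables of mean $1$. Since $P$ is non-decreasing in $z$, the valuations are monotone. Since $P$ is concave and increasing in $s$, its inverse $-\ln\Pr[v_i(S) \geq p]$, extended by $0$ below $P(z,0)$, is convex. So the values are MHR.

A price accepted with probability $q = e^{-s}$ yields at most $e^{-s}P(z,s)$, and the price $P(z,s)$ attains this bound. In the three cases, the bound is maximized at $s = 1$, $s = b$, and $s = 0$, respectively, and the maximum is $z$. Thus $R_i = z_i$.

In the YES case, we follow the given ordering. We charge $1$ to every buyer with $z_i = 1$, and $0$ to the others. Everybody accepts, and the revenue is at least $(1-\delta)n$.

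For the NO case, we need a convex upper bound on the payment. Let $\mu = 1.08$, and
\[ \lambda(z) = \frac{(z-z_0)_+}{1-z_0}, \qquad \Phi(z,q) = z\rho(q) + (\mu-\rho(q))\,\lambda(z) . \]
In $z$, the function $\Phi$ is convex, non-decreasing, and $6$-Lipschitz, and $\Phi(1,q) = \mu$. Hence $\psi(x,q) = \Phi(x^k,q)$ is $6k$-admissible.

\begin{lemma}\label{l:major}
For all $z \in (0,1]$ and $q = e^{-s}$, we have $q\,P(z,s) \leq \Phi(z,q)$.
\end{lemma}

\begin{proof}
We have $eqs \leq \rho(q)$, which settles the case $z \leq z_0$. For $z = 1$, the left side is at most $1$. Otherwise, let $r = be^{1-b}$. Then $qP(z,s) \leq z\min\{1, \rho(q)/r\}$. On the other hand, $\Phi = (z-\lambda)\rho(q) + \mu\lambda$ is affine in $\rho(q)$, with a non-negative intercept and with slope $z-\lambda = z_0(1-z)/(1-z_0) \geq 0$. So it suffices to compare the two expressions at $\rho(q) = r$. There we need $(z-\lambda)(1-r) \leq 0.08\,\lambda$, or equivalently,
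\begin{equation}\label{eq:elem}
 25\,(1-z)(1-r) \leq e\,(z-z_0) .
\end{equation}
We prove this inequality in one variable in the Appendix.
\qed\end{proof}

\begin{lemma}\label{l:mf}
$\MF(\psi) \leq \alpha_k(\rho_M)$.
\end{lemma}

\begin{proof}
If a schedule has $Q(1)^k \leq z_0$, its payoff is $\int Q^k\rho(q)$, and Lemma~\ref{l:control} applies. So let $Q(1)^k > z_0$. By (\ref{eq:key}) and $\Phi \leq \mu$, we have $\Phi(z,q) \leq \mu - q\mu\gamma(z/\mu)\one[z \leq z_0]$. Using $dQ = q\,dt$, we bound the payoff by
\[ \int_0^1 g(x^k)\,dx, \qquad \mbox{where } g(z) = \mu - \mu\gamma(z/\mu)\,\one[z \leq z_0] . \]
Let $H = 2e/(e^2+1) \approx 0.648$, which is less than $z_0$, and let $g^\ast(z) = H - H\gamma(z/H)\one[z \leq H]$. With $Y = H^{1/k}$, we have
$\int_0^1 g^\ast(x^k)\,dx = Y^k - \Gamma_k Y^{k+1} \leq \alpha_k(\rho_M)$,
and equality holds for $k = 1$. From (\ref{eq:gammaM}),
\begin{equation}\label{eq:num}
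 \int_0^1 g(z)\,dz = \mu - \frac{\mu^2/4 + 3 + 2\ln(\mu/2)}{e} < 0.323 < \frac{e}{e^2+1} = \int_0^1 g^\ast(z)\,dz .
\end{equation}

This proves the lemma for $k = 1$. For general $k$, we show that $g - g^\ast$ changes sign only once. The function $1-\gamma$ is convex and vanishes at $0$, so $y(1-\gamma(z/y))$ is non-increasing in $y$. Hence $g \leq g^\ast$ on $[0,H]$. Convexity also gives $1-\gamma(y) \leq (ey-1)_+/(e-1)$. So on $[H, z_0]$, we have $g \leq (2-\mu)/(e-1) < H = g^\ast$. On $(z_0, 1]$, we have $g = \mu > g^\ast$. Since $z^{1/k-1}$ is non-increasing, (\ref{eq:num}) implies
\[ \int_0^1 (g-g^\ast)(x^k)\,dx = \frac1k \int_0^1 (g-g^\ast)(z)\,z^{1/k-1}\,dz
 \leq \frac{z_0^{1/k-1}}{k} \int_0^1 (g-g^\ast)(z)\,dz < 0 , \]
which completes the proof of the lemma.
\qed\end{proof}

By Lemma~\ref{l:major} and (\ref{eq:z}), the expected payment at step $t$ of any strategy, given the history and the price, is at most $\psi(x_{i_t}(S_{t-1}), q_t) + 6k\delta$. In the NO case, Theorem~\ref{th:net} and Lemma~\ref{l:mf} therefore give $\OPT \leq (\alpha_k(\rho_M) + 12k\delta)n$. We take $\delta \leq \eps/(12k)$.
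\qed\end{proof}

\subsection{Arbitrary Floors and Undirected Networks}

\begin{theorem}\label{th:floor-hard}
Let $\rho$ be a floor and $k \geq 1$. On instances of degree $k$ that meet $\rho$, it is UG-hard to approximate the maximum revenue within any constant factor greater than $\alpha_k(\rho)$. For $k=1$, this holds with submodular revenue functions. On undirected instances with additive revenue that meet $\rho$, every constant factor greater than $2\alpha_1(\rho)$ is UG-hard.
\end{theorem}

\begin{proof}
Fix a small $\eta > 0$, and apply Theorem~\ref{th:net} with $\delta = \eta^2$. Let the $u_i$ be independent and uniform in $[0,1]$. For a monotone set function $y_i \geq 0$, let
\[ v_i(S) = \frac{y_i(S)}{\max\{u_i,\eta\}} \cdot
 \begin{cases} \min\{1, \rho(u_i)+\eta\}\quad & \mbox{if } x_i(S) < 1-\delta, \\
 1 & \mbox{otherwise.} \end{cases} \]
This value is non-decreasing in $S$, and continuous and non-increasing in $u_i$. Since $\rho(\eta)+\eta \geq 1$, the revenue function is $R_i = y_i$. The value at $u_i = \max\{q,\eta\}$ is a $q$-offer, so the instance meets $\rho$. If $x_i(S) \geq 1-\delta$, the price $y_i(S)$ is accepted with certainty.

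Let $\chi(x) = (x-1+2\eta)_+/\eta$. This payoff is $(1/\eta)$-admissible, and is at least $1$ for $x \geq 1-\delta$. So a price accepted with probability $q$ yields at most
\begin{equation}\label{eq:pay}
 y_i(S)\,\big(\rho(q) + \eta + \chi(x_i(S))\big) .
\end{equation}
Moreover, every schedule has $Q(t) \leq t$, and hence $\MF(\chi) \leq 2\eta$.

For the directed case, we take $y_i = z_i$. In the YES case, we follow the given ordering, charge $y_i$ whenever $x_i \geq 1-\delta$, and charge $0$ otherwise. This extracts at least $(1-\delta)n$. In the NO case, (\ref{eq:pay}) is at most $x_i^k\rho(q) + \chi(x_i) + \eta + k\delta$. By Theorem~\ref{th:net} and Lemma~\ref{l:control}, $\OPT \leq (\alpha_k(\rho) + O(k\eta))n$.

For the undirected case, let $x'_i(S) = \sum_{j \in S} w_{ij}$ and take $y_i = x_i + x'_i$, so that $c_{ij} = w_{ij}+w_{ji}$ and $c_i = 0$. In the YES case, the same strategy extracts at least $(1-\delta)^2 n$. In the NO case, (\ref{eq:pay}) is at most $x_i\rho(q) + x'_i\rho(q) + 2\chi(x_i) + 2\eta$. Applying Theorem~\ref{th:net} to both $w$ and its transpose, we obtain $\OPT \leq (2\alpha_1(\rho) + O(\eta))n$. Both claims follow by taking $\eta$ small enough.
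\qed\end{proof}

\noindent{\em Remark.}
Theorems~\ref{th:mhr-hard} and~\ref{th:floor-hard} are stated for approximating the number $\OPT$. They also apply to a seller who only has to act. In our instances, the payment at each step has a bounded second moment, so the revenue of a polynomial-time adaptive strategy can be estimated by simulation. Under the Unique Games conjecture, such a strategy therefore cannot beat the ratios of Theorem~\ref{th:alg} and Corollary~\ref{cor:mhr} by a constant, unless $\NP \subseteq \mathbf{BPP}$.

\appendix

\section{Appendix: Proof of Inequality (\ref{eq:elem})}

Recall that $z = (1+b)e^{-b}$ and $r = be^{1-b}$, where $b \in (0,1)$. Let $u = 1-b$. The function $\phi(t) = \int_0^1 2y\,e^{ty}\,dy$ is log-convex, with $\phi(0) = 1$, $\phi(1) = 2$, and $\phi(-1) = 2-4/e$. Hence
\[ 1-z = \frac{b^2}{2}\,\phi(-b) \leq \frac{b^2}{2}\,(2-4/e)^b, \qquad
   1-r = 1-(1-u)e^u = \frac{u^2}{2}\,\phi(u) \leq \frac{u^2}{2}\,2^u . \]
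The second bound shows that $(1-y)e^y \geq 1-y^2$ on $[0,1]$. Therefore,
\[ e(z-z_0) = \int_0^u (1-y)e^y\,dy \geq u\,(1-u^2/3) \geq u\,(1-u/3) \geq u\,(2/3)^u . \]
So it suffices to show that
\[ F(b) = \tfrac{25}{4}\,b^2(1-b)\,(2-4/e)^b\,3^{1-b} \leq 1 . \]
We have $F(1/2) = \frac{25}{32}\sqrt{6-12/e} < 0.99$ and $(\ln F)'(1/2) = 2 + \ln\frac{2-4/e}{3} \in (0, 0.3)$. Also, $(\ln F)'' = -2/b^2 - 1/(1-b)^2 \leq -8$ on $(0,1)$. By Taylor's theorem, $\ln F(b) \leq \ln 0.99 + 0.3^2/16 < 0$. \qed

\end{document}
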